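\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title[Deep Networks and Non-compact Embeddings]{Sharp Approximation Rates of Deep ReLU Networks for Non-compact Sobolev and Besov Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

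\begin{document}

\begin{abstract}
We determine how well deep ReLU networks approximate the unit balls of $W^{s,q}$ and $B^s_{qr}$ in $L^p$ on the critical line $s=d/q-d/p$. There the embedding is not compact and the known sharp theorems do not apply. Whenever uniform approximation is possible, the error for width $N$ and depth $L$ has the exact order $(N^2L)^{-\gamma}$, where $\gamma=1/\max(q,r)-1/p$ and $r=q$ for Sobolev spaces. Thus the superconvergence in the depth, which holds throughout the compact range, disappears on the line. The lower bound extends to every family of functions definable in an o-minimal structure.
\end{abstract}

\maketitle

\section{Introduction}

Very deep neural networks are known to approximate smooth functions faster than their number of parameters suggests. Let $\Omega=[0,1)^d$, and let $\Nc(N,L)$ be the class of ReLU networks with $L$ hidden layers of width $N$. Such a network has about $N^2L$ parameters. For a function space $X$ on $\Omega$ and a class $\Gc$ of functions, put
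\[
E(X,\Gc)_p:=\sup_{\|f\|_X\le1}\ \inf_{g\in\Gc}\|f-g\|_{L^p(\Omega)}.
\]
If $X$ is the Sobolev space $W^{s,q}$ or the Besov space $B^s_{qr}$, with $1\le p,q,r\le\infty$ and $s>\max(0,\frac dq-\frac dp)$, then for all large $N$ and $L$
\begin{equation}\label{Eqn::Super}
E(X,\Nc(N,L))_p\lesssim (N^2L^2)^{-s/d}.
\end{equation}
The extra power of $L$ is called \emph{superconvergence}. It was discovered by Yarotsky \cite{Ya18} and developed in \cite{YZ,LSYZ}; see also the survey \cite{DHP}. In the above generality \eqref{Eqn::Super} is due to Siegel \cite{Si} for fixed width, where it is sharp, and to Yang \cite{Yang} for all widths, where it is sharp up to logarithmic factors.

The condition on $s$ says that $X\hookrightarrow L^p$ is compact. Both \cite{Si} and \cite{Yang} leave out the critical line
\[
s=\tfrac dq-\tfrac dp>0,
\]
which contains the classical Sobolev embeddings and the planar embedding $BV\hookrightarrow L^2$. On this line, and for $r=q$, Ali and Nouy \cite{AN} showed that ReLU networks with $W$ non-zero weights come close to the wavelet rate $W^{-s/d}$; see also \cite{GKNV}. The lower bounds obtained from the VC dimension do not go beyond the order in \eqref{Eqn::Super}. For fixed width this leaves a gap between $L^{-2s/d}$ and roughly $L^{-s/d}$. To our knowledge the true rate has not been determined.

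A way to measure such non-compact embeddings comes from the work of Chuah, Lang and Yao \cite{CLY} on finite strict singularity. They pass to the sequence space $\ell^r(\ell^q)$ and interpolate between $\ell^{\max(q,r)}$ and the supremum norm. A critical embedding is then small on vectors all of whose coefficients are small, provided that the fine index improves. When it does not improve, vectors with one coefficient on each level are the obstruction. We use this idea to close the gap for all values of the parameters.

For Besov spaces the result reads:

\begin{thm}\label{Thm::Besov}
Let $0<q<p\le\infty$, $0<r\le\infty$ and $s=\frac dq-\frac dp$. Put $\gamma=\frac1{\max(q,r)}-\frac1p$.
\begin{enumerate}[(i)]
\item Suppose that $r<p<\infty$, or that $p=\infty$ and $r\le1$. Then there is a $C=C(d,p,q,r)$ such that for all $N,L\ge C$,
\[
C^{-1}(N^2L)^{-\gamma}\le E(B^s_{qr},\Nc(N,L))_p\le C(N^2L)^{-\gamma}.
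\]
\item In all other cases $\inf_{N,L}E(B^s_{qr},\Nc(N,L))_p>0$.
\end{enumerate}
\end{thm}

For Sobolev spaces of integer order it reads:

\begin{thm}\label{Thm::Sobolev}
Let $1\le q<p\le\infty$ and let $s=\frac dq-\frac dp$ be an integer. Suppose that $p<\infty$ or $q=1$. Then there is a $C=C(d,p,q)$ such that for all $N,L\ge C$,
\[
C^{-1}(N^2L)^{-s/d}\le E(W^{s,q},\Nc(N,L))_p\le C(N^2L)^{-s/d}.
\]
For $d\ge2$ and $p=\frac d{d-1}$ the same holds with $BV$ in place of $W^{1,1}$.
\end{thm}

\begin{rmk*}
In the case excluded from Theorem~\ref{Thm::Sobolev}, $W^{s,q}$ contains unbounded functions and the error is infinite. The Sobolev--Slobodeckij spaces are the case $r=q$ of Theorem~\ref{Thm::Besov}.
\end{rmk*}

For example, networks of a fixed large width approximate the unit ball of $BV([0,1)^2)$ in $L^2$ with error of order exactly $L^{-1/2}$. By \eqref{Eqn::Super} the error in $L^p$ is $O(L^{-1})$ for every $p<2$.

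The proofs have two parts:
\begin{itemize}
\item \emph{The lower bound.} The estimates in the compact range are governed by the VC dimension, which is about $N^2L^2$ \cite{BHLM}. On the critical line a bump can be shrunk at no cost, so we may hide a fixed number of bumps among arbitrarily many positions. The relevant quantity is then the VC \emph{density}, which is at most the number of parameters. See Proposition~\ref{Prop::Lower}.
\item \emph{The upper bound.} The sequence space estimates give a piecewise polynomial with $n$ pieces and error $n^{-\gamma}$. The pieces have arbitrary positions and sizes. We show that about $n$ parameters suffice to emulate it, for every large width and depth and without a logarithmic loss. See Proposition~\ref{Prop::Piecewise} and Lemma~\ref{Lem::Lookup}.
\end{itemize}

Several tools are classical. Thresholding in $L^p$ goes back to \cite{DJP,Te}, and partitions into dyadic rings to \cite{CDPX}. Lower bounds by counting sign patterns appear in \cite{Wa,MR,Si}. Univariate splines with $N^2L$ free knots were realized by networks in \cite{DDFHP}, and the median device that we use for $p=\infty$ is from \cite{LSYZ,Si}. What we add is the use of density in place of dimension, and an emulation of multivariate adaptive partitions with the optimal number of parameters.

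Section~\ref{Section::Prelim} fixes notation and passes to sequence spaces. Section~\ref{Section::Seq} contains the estimates that do not involve networks. In Section~\ref{Section::Proof} we build the networks and prove both theorems. Section~\ref{Section::Other} extends the lower bound to other parametric families and to individual functions, and Section~\ref{Section::Further} collects some comments and questions.

\section{Preliminaries}\label{Section::Prelim}

\begin{conv}
Throughout, $0<q<p\le\infty$ and $s=\frac dq-\frac dp$. The letter $X$ denotes $B^s_{qr}(\Omega)$, or $W^{s,q}(\Omega)$ with $q\ge1$ and $s$ an integer. In the latter case we put $r=q$. We write
\[
\tau=\max(q,r),\qquad \gamma=\tfrac1\tau-\tfrac1p,
\]
so that $\gamma=s/d$ for Sobolev spaces. Constants in $\lesssim$ depend only on $d,p,q,r$. We denote by $\Dc_j$ the half-open dyadic subcubes of $\Omega$ of side $2^{-j}$, and call $j$ their level. We put $\Dc=\bigcup_{j\ge0}\Dc_j$ and write $\hat Q$ for the parent of $Q$.
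\end{conv}

\begin{defn}
Let $\sigma(t)=\max(t,0)$, acting coordinatewise. A \emph{network} of width $N$ and depth $L$ is a map $A_L\circ\sigma\circ A_{L-1}\circ\dots\circ\sigma\circ A_0$, where the $A_i$ are affine and the $L$ intermediate spaces are $\R^N$. The class $\Nc(N,L)$ consists of such maps from $\R^d$ to $\R$, restricted to $\Omega$.
\end{defn}

Depths add under composition, and widths add when networks are run in parallel. Since $t=\sigma(t)-\sigma(-t)$, a value can be carried through any number of layers by two neurons. Maxima and minima of a fixed number of values are computed by networks of fixed size.

\begin{defn}
Let $k=\lfloor s\rfloor+1$, and let $\omega_k(f,t)_q$ be the $k$-th modulus of smoothness in $L^q(\Omega)$. The space $B^s_{qr}$ is defined by the quasi-norm
\[
\|f\|_{B^s_{qr}}=\|f\|_q+\big\|\big(2^{js}\omega_k(f,2^{-j})_q\big)_{j\ge0}\big\|_{\ell^r}.
\]
\end{defn}

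In place of wavelets we use local polynomials. For $Q\in\Dc$ let $P_Q$ be a best approximation to $f$ in $L^q(Q)$ by polynomials of degree less than $k$. Put
\[
f_\Omega=P_\Omega,\qquad f_Q=(P_Q-P_{\hat Q})\1_Q\quad(Q\ne\Omega),\qquad c_Q=|Q|^{1/p}\|f_Q\|_\infty .
\]

\begin{prop}\label{Prop::Coeff}
Let $f\in B^s_{qr}$ and $A_j=\big(\sum_{Q\in\Dc_j}c_Q^q\big)^{1/q}$. Then $f=\sum_j\sum_{Q\in\Dc_j}f_Q$ in $L^q$, and
\[
\|c\|_{\ell^\tau}\le\|(A_j)_j\|_{\ell^r}\lesssim\|f\|_{B^s_{qr}}.
\]
\end{prop}
\begin{proof}
Whitney's inequality, in the form given in \cite{DP}, states that
\[
\sum_{Q\in\Dc_j}\|f-P_Q\|_{L^q(Q)}^q\lesssim\omega_k(f,2^{-j})_q^q .
\]
The partial sums of the series are $\sum_{Q\in\Dc_j}P_Q\1_Q$, so they converge to $f$. By scaling and the equivalence of quasi-norms on polynomials, $c_Q\lesssim|Q|^{1/p-1/q}\|f_Q\|_q=2^{js}\|f_Q\|_q$ for $Q\in\Dc_j$. Hence $A_0\lesssim\|f\|_q$ and $A_j\lesssim2^{js}\omega_k(f,2^{1-j})_q$ for $j\ge1$. The first inequality holds because $\tau\ge q$ and $\tau\ge r$.
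\end{proof}

For the opposite direction, fix $\psi\in C_c^\infty((0,1)^d)$ with $0\le\psi\le1$ and $\psi=1$ on $I=[\frac14,\frac34]^d$. For $Q=x_Q+2^{-j}\Omega$ put $\psi_Q(x)=|Q|^{-1/p}\psi(2^j(x-x_Q))$.

\begin{lem}\label{Lem::Bumps}
\begin{enumerate}[(i)]
\item If $Q_1,\dots,Q_n$ are distinct cubes of the same level, then $\|\sum_i\psi_{Q_i}\|_X\lesssim n^{1/q}$.
\item If $Q_1,Q_2,\dots$ have pairwise different levels, then $\|\sum_ia_i\psi_{Q_i}\|_{B^s_{qr}}\lesssim\|a\|_{\ell^r}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Let $j$ be the level and $f$ the sum. Then $f$ is supported on a set of measure $n2^{-jd}$, and $|\partial^\alpha f|\lesssim2^{jd/p+j|\alpha|}$ for $|\alpha|\le k$. Thus $\|\partial^\alpha f\|_q\lesssim n^{1/q}2^{j(|\alpha|-s)}$, which settles the Sobolev case. The difference $\Delta_h^kf$ is supported on $k+1$ translates of the same set, and $|\Delta_h^kf|\lesssim2^{jd/p}\min(1,2^j|h|)^k$. With $\delta=\min(s,k-s)>0$ we get
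\begin{equation}\label{Eqn::Modulus}
2^{ls}\omega_k(f,2^{-l})_q\lesssim n^{1/q}2^{-\delta|l-j|}\qquad(l\ge0),
\end{equation}
and the Besov case follows.

(ii): Let $f=\sum_ia_i\psi_{Q_i}$, let $j_i$ be the levels, and let $u=\min(1,q)$. By \eqref{Eqn::Modulus} with $n=1$,
\[
\big(2^{ls}\omega_k(f,2^{-l})_q\big)^u\lesssim\sum_i|a_i|^u2^{-\delta u|l-j_i|}.
\]
Convolution with a geometrically decaying sequence is bounded on $\ell^{r/u}$. Also $\|f\|_q^u\lesssim\sum_i|a_i|^u2^{-j_isu}\lesssim\|a\|_{\ell^\infty}^u$.
\end{proof}

The following notion is all that the lower bound needs to know about networks.

\begin{defn}
A class $\Gc$ of measurable functions on $\Omega$ has \emph{density at most $W$} if there is a constant $C_\Gc$ with the following property. For every $m\ge1$, all $x_1,\dots,x_m\in\Omega$ and all $t_1,\dots,t_m\in\R$, at most $C_\Gc m^W$ sets have the form $\{i:g(x_i)>t_i\}$ with $g\in\Gc$.
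\end{defn}

\begin{lem}\label{Lem::Density}
$\Nc(N,L)$ has density at most $(d+3)N^2L$.
\end{lem}
\begin{proof}
The number $W$ of parameters is at most $(d+3)N^2L$. Fix $i$ and declare each of the $NL$ neurons active or inactive. Then the inputs of the neurons at $x_i$, and the output minus $t_i$, become polynomials of degree at most $L+1$ in the parameters. Over all $i$ and all declarations we get $u=m2^{NL}(NL+1)$ polynomials, and their signs determine $\{i:g(x_i)>t_i\}$. By Warren's theorem \cite{Wa}, in the form of \cite{GJ}, $u\ge W$ polynomials of degree at most $D$ in $W$ variables have at most $(8eDu/W)^W$ sign vectors in $\{-,0,+\}^u$. This is $O(m^W)$.
\end{proof}

Finally we need a standard way of cutting a tree. Suppose that a set $\Mc$ of vertices contains the root. Assign each vertex to its nearest ancestor in $\Mc$, counting a vertex as its own ancestor. We call the resulting classes \emph{clusters}, and the elements of $\Mc$ their \emph{tops}.

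\begin{lem}\label{Lem::Tree}
Consider a rooted tree in which each vertex has at most $b$ children. Let $\mu\ge0$ be a weight on the vertices with finite total $|\mu|$, and let $\lambda>0$. There is a set $\Mc$ of at most $1+b|\mu|/\lambda$ vertices, containing the root, such that every cluster with its top removed has weight at most $\lambda$.
\end{lem}
\begin{proof}
Only finitely many vertices head a subtree of weight greater than $\lambda/b$. Visit them from the bottom up. Mark a vertex if the part of its subtree not at or below a previously marked vertex has weight greater than $\lambda/b$. These parts are disjoint, so at most $b|\mu|/\lambda$ vertices are marked. Let $\Mc$ consist of them and the root. An unmarked child of a top heads a part of the cluster of weight at most $\lambda/b$, and there are at most $b$ such children.
\end{proof}

\begin{defn}
A \emph{box tree} is a finite family $\Tc$ of half-open axis-parallel boxes in $\Omega$ such that:
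\begin{itemize}
\item $\Omega\in\Tc$, and any two members are nested or disjoint;
\item each $T\in\Tc$ has at most $2^d$ children, that is, maximal members strictly inside $T$.
\end{itemize}
We write $R_T$ for $T$ with its children removed. The sets $R_T$ partition $\Omega$.
\end{defn}

\begin{rmk}\label{Rmk::Closure}
Any $n\ge1$ dyadic cubes lie in a box tree of at most $2n$ dyadic cubes. It suffices to add $\Omega$ and, for each pair, the smallest dyadic cube containing both.
\end{rmk}

\section{Estimates via Sequence Spaces}\label{Section::Seq}

This section proves two matching statements about the unit ball of $X$.
\begin{itemize}
\item (Proposition~\ref{Prop::Piecewise}) Piecewise polynomials with $n$ pieces approximate it to within $Cn^{-\gamma}$.
\item (Proposition~\ref{Prop::Lower}) No class of density at most $W$ approximates it to within $cW^{-\gamma}$.
\end{itemize}
We begin with the interpolation inequality from the proof of \cite[Proposition~3.5]{CLY}, now with $L^p$ as the target. Its first step is Temlyakov's lemma \cite{Te}.

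\begin{lem}\label{Lem::Interp}
If $\tau<p<\infty$, then for every non-negative sequence $c$ on $\Dc$,
\[
\Big\|\sum_Qc_Q|Q|^{-1/p}\1_Q\Big\|_p\lesssim\|c\|_{\ell^\tau}^{\tau/p}\|c\|_{\ell^\infty}^{1-\tau/p}.
\]
\end{lem}
\begin{proof}
Let $\Lambda\subset\Dc$ be finite. At each point the sum $\sum_{Q\in\Lambda}|Q|^{-1/p}\1_Q$ is comparable to its largest term. Its $p$-th power is therefore $\lesssim\sum_{Q\in\Lambda}|Q|^{-1}\1_Q$, and its $L^p$ quasi-norm is $\lesssim(\#\Lambda)^{1/p}$.

Put $\eps=\|c\|_{\ell^\infty}$ and $\Lambda_i=\{Q:2^{-i-1}\eps<c_Q\le2^{-i}\eps\}$ for $i\ge0$. Then $\#\Lambda_i\le(2^{i+1}\|c\|_{\ell^\tau}/\eps)^\tau$. So the terms with $Q\in\Lambda_i$ contribute $\lesssim\|c\|_{\ell^\tau}^{\tau/p}(2^{-i}\eps)^{1-\tau/p}$. These bounds decay geometrically in $i$, and we sum them.
\end{proof}

For Sobolev spaces we also need a local estimate. Write $\nu(A)=\sum_{|\alpha|=s}\int_A|\partial^\alpha f|^q$.

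\begin{lem}\label{Lem::Ring}
Let $d\ge2$, and let $f\in W^{s,q}$ with parameters as in Theorem~\ref{Thm::Sobolev}. Let $R=T$ or $R=T\setminus T'$, where $T'\subsetneq T$ are dyadic cubes. There is a polynomial $P$ of degree less than $s$ with $\|f-P\|_{L^p(R)}\lesssim\nu(R)^{1/q}$.
\end{lem}
\begin{proof}
For $R=T$ this is the Sobolev--Poincar\'e inequality. Its constant does not depend on $T$ because $s=\frac dq-\frac dp$.

Let $R=T\setminus T'$, and let $3T'$ be the concentric cube of triple side. The box $B=3T'\cap T$ consists of two or three translates of $T'$ in each direction. Up to translation and dilation, the interior of $B\setminus T'$ is thus one of finitely many connected Lipschitz domains. On it we subtract a polynomial given by the Poincar\'e inequality, apply Stein's extension operator \cite[Chapter~VI]{St}, and add the polynomial back. This extends $f|_{B\setminus T'}$ to $B$, with the $s$-th derivatives bounded in $L^q$ by $C\nu(B\setminus T')^{1/q}$. Together with $f|_R$ we obtain a function in $W^{s,q}(T)$ that equals $f$ on $R$ and whose $s$-th derivatives are bounded in $L^q$ by $C\nu(R)^{1/q}$. Apply the first case to it.
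\end{proof}

\begin{prop}\label{Prop::Piecewise}
Let $X$ be as in Theorem~\ref{Thm::Besov}~(i) or Theorem~\ref{Thm::Sobolev}. Let $\|f\|_X\le1$ and $n\ge1$. There are a box tree $\Tc$ with $\#\Tc\lesssim n$ and polynomials $P_T$ of degree at most $s$ such that $g=\sum_{T\in\Tc}P_T\1_{R_T}$ satisfies
\begin{equation}\label{Eqn::Piecewise}
\|f-g\|_p\lesssim n^{-\gamma},\qquad \|P_T\|_{L^\infty(T)}\lesssim|T|^{-1/p}\quad(T\in\Tc).
\end{equation}
\end{prop}
\begin{proof}
\emph{Besov spaces.} We use the polynomials $P_Q$ of Section~\ref{Section::Prelim}. The function $F=\sum_Q|f_Q|$ satisfies $\|F\|_p\lesssim1$. For $p<\infty$ this follows from Proposition~\ref{Prop::Coeff} and Lemma~\ref{Lem::Interp}. For $p=\infty$ it follows from $F\le\sum_jA_j$ and $r\le1$. On a dyadic cube $T$ we have $P_T=\sum_{Q\supseteq T}f_Q$, so $|P_T|\le F$ there. This gives the second part of \eqref{Eqn::Piecewise}. Moreover, for any box tree $\Tc$ of dyadic cubes and almost every $x\in R_T$,
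\begin{equation}\label{Eqn::Tail}
|f(x)-g(x)|\le\sum_{Q:\ x\in Q\subsetneq T}c_Q|Q|^{-1/p},
\end{equation}
and none of the cubes in this sum belongs to $\Tc$.

Let $p<\infty$. There are $\lesssim n$ cubes with $c_Q>n^{-1/\tau}$. By Remark~\ref{Rmk::Closure} they lie in a box tree with $\#\Tc\lesssim n$. Applying Lemma~\ref{Lem::Interp} to the remaining coefficients gives
\[
\|f-g\|_p\lesssim(n^{-1/\tau})^{1-\tau/p}=n^{-\gamma}.
\]

Let $p=\infty$. If $\tau\le1$, put $\mu(Q)=c_Q^\tau$. Otherwise $\tau=q>1$, and we put $\mu(Q)=c_Q^qA_j^{1-q}$ for $Q\in\Dc_j$, with $\mu(Q)=0$ if $A_j=0$. In both cases $|\mu|\lesssim1$. Apply Lemma~\ref{Lem::Tree} to $\Dc$ with $\lambda=1/n$, and enlarge $\Mc$ to a box tree by Remark~\ref{Rmk::Closure}. The cubes in \eqref{Eqn::Tail} lie in a single cluster and none is its top, so their total weight is at most $1/n$. If $\tau\le1$, then $\sum c_Q\le(\sum c_Q^\tau)^{1/\tau}\le n^{-1/\tau}$. If $\tau>1$, we use that there is one cube on each level, and H\"older's inequality gives
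\[
\sum c_Q\le\Big(\sum\mu(Q)\Big)^{1/q}\Big(\sum_jA_j\Big)^{1-1/q}\lesssim n^{-1/q}.
\]

\emph{Sobolev spaces, $d\ge2$.} We may assume $\nu(\Omega)\le1$. Call $Q\in\Dc$ heavy if $\nu(Q)>1/n$. If $\Omega$ is not heavy, take $\Tc=\{\Omega\}$. Otherwise the heavy cubes form a finite tree $\Hc$. Its leaves are disjoint, so it has fewer than $n$ leaves and fewer than $n$ branching vertices.

For $Q\in\Hc$ let $\mu(Q)$ be the $\nu$-measure of $Q$ with its heavy children removed. Apply Lemma~\ref{Lem::Tree} to $\Hc$ with $\lambda=1/n$. Let $\Tc_0$ consist of $\Mc$, the leaves and the branching vertices. Let $\Tc$ consist of the cubes in $\Tc_0$ and all their dyadic children. Then $\#\Tc\lesssim n$, and each $T\in\Tc$ is of one of three types.
\begin{itemize}
\item If $T\in\Tc_0$, then $R_T$ is empty and we put $P_T=0$.
\item If $T$ is not heavy, then $R_T=T$ and $\nu(R_T)\le1/n$.
\item If $T\in\Hc\setminus\Tc_0$, follow the unique heavy children down to the first $T'\in\Tc_0$. Then $R_T=T\setminus T'$. The cubes passed before $T'$ lie in one cluster and none is its top. Their weights add up to $\nu(R_T)$, so $\nu(R_T)\le1/n$.
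\end{itemize}
In particular $\Tc$ is a box tree. On each non-empty $R_T$ choose $P_T$ by Lemma~\ref{Lem::Ring}. Then $\|f-g\|_p\lesssim n^{1/p}n^{-1/q}=n^{-\gamma}$. Each non-empty $R_T$ contains a dyadic child of $T$, so
\[
|T|^{1/p}\|P_T\|_{L^\infty(T)}\lesssim\|P_T\|_{L^p(R_T)}\le\|f\|_p+\|f-g\|_p\lesssim1.
\]

\emph{Sobolev spaces, $d=1$.} Here $s=q=1$ and $p=\infty$. Choose $0=t_0<\dots<t_n=1$ with $\int_{t_i}^{t_{i+1}}|f'|\le1/n$. Take the boxes $[t_i,1)$, $0\le i<n$, and the constants $f(t_i)$.
\end{proof}

The lower bound uses the two families of Lemma~\ref{Lem::Bumps}. The second one, with a single bump on each level, is the type of family used in \cite{CLY} to rule out strict singularity. Here we also let the positions of the bumps vary.

\begin{prop}\label{Prop::Lower}
Let $0<r\le\infty$ be arbitrary. Let $\Gc$ have density at most $W$, where $W\ge1$ is an integer, and let $Q_0\in\Dc$. There is an $f$ supported in $Q_0$ with $\|f\|_X\le1$ and
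\[
\inf_{g\in\Gc}\|f-g\|_{L^p(Q_0)}\gtrsim W^{-\gamma}.
\]
The implied constant does not depend on $C_\Gc$ or on $Q_0$.
\end{prop}
\begin{proof}
Put $n=4W$, and let $m$ be a large integer. Choose $nm$ pairwise disjoint dyadic cubes in $Q_0$, divided into $n$ groups of $m$ cubes. If $r\le q$, take all of them on the same level. If $r>q$, take the cubes of the $i$-th group on the level $J+i$, for some large $J$.

A \emph{selection} $S$ consists of one cube from each group, so there are $m^n$ selections. Put $f_S=\sum_{Q\in S}\psi_Q$. By Lemma~\ref{Lem::Bumps},
\[
\|f_S\|_X\lesssim n^{1/\tau},
\]
uniformly in $m$ and $S$. Let $\eps=\frac12\,2^{-(d+3)/p}$ if $p<\infty$, and $\eps=\frac14$ if $p=\infty$. It suffices to show that, for large $m$, some $f_S$ has distance at least $\eps n^{1/p}$ from $\Gc$ in $L^p(Q_0)$.

Suppose not, and choose $g_S\in\Gc$ with $\|f_S-g_S\|_{L^p(Q_0)}\le\eps n^{1/p}$ for every $S$. For $y\in I$ and each of the $nm$ cubes $Q$, let $x_Q(y)=x_Q+|Q|^{1/d}y$. Consider the set of cubes
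\[
Z_S(y)=\big\{Q:\ g_S(x_Q(y))>\tfrac12|Q|^{-1/p}\big\}.
\]
The value $f_S(x_Q(y))$ is $|Q|^{-1/p}$ if $Q\in S$, and $0$ otherwise. Hence
\[
|f_S-g_S|(x_Q(y))\ge\tfrac12|Q|^{-1/p}\qquad\text{for every }Q\in S\,\triangle\,Z_S(y).
\]
If $p<\infty$, a change of variables in each cube gives
\[
\frac1{|I|}\int_I\#\big(S\,\triangle\,Z_S(y)\big)\,dy\le2^{d+p}\|f_S-g_S\|_{L^p(Q_0)}^p\le\frac n8 .
\]
If $p=\infty$, the integrand vanishes almost everywhere. In both cases we can average over $S$ and fix a $y\in I$ for which the mean of $\#(S\,\triangle\,Z_S(y))$ is at most $n/8$. For at least half of the selections this number is then at most $n/4=W$.

For this fixed $y$, the density assumption allows at most $C_\Gc(nm)^W$ different sets $Z_S(y)$. Each of them differs in at most $W$ elements from at most $(nm+1)^W$ selections. Therefore
\[
\tfrac12m^{4W}\le C_\Gc(nm)^W(nm+1)^W,
\]
which is false for large $m$.
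\end{proof}

\section{Proof of Theorems \ref{Thm::Besov} and \ref{Thm::Sobolev}}\label{Section::Proof}

It remains to emulate the function $g$ of Proposition~\ref{Prop::Piecewise}. For a box tree $\Tc$, let $\mathcal E\subset[0,1]$ be the finite set of all coordinates of vertices of its boxes. Let $S_\eta$ be the set of $x\in[0,1]^d$ having some coordinate at distance at most $\eta$ from $\mathcal E$.

The next lemma stores $M^2K$ unrelated affine maps in a network that has only about $MK$ neurons.

\begin{lem}\label{Lem::Lookup}
Let $M\ge2$, $K\ge1$ and $D\lesssim1$ be integers. Let $\Tc$ be a box tree with $\#\Tc\lesssim M^2K$, and let $B_T:\R^D\to\R$, $T\in\Tc$, be affine. For every $\eta>0$ there is a network $\Phi$ on $\R^d\times\R^D$, of width $\lesssim M$ and depth $\lesssim K$, such that
\[
\Phi(x,y)=B_T(y)\qquad\text{whenever }x\in R_T\setminus S_\eta\text{ and }y\in[0,1]^D.
\]
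\end{lem}
\begin{proof}
We use two networks of fixed size. Put $H(t)=\eta^{-1}(\sigma(t+\eta)-\sigma(t))$ and
\[
\chi(x,a,b)=\sigma\Big(1-d+\sum_{l=1}^d\big(H(x_l-a_l)-H(x_l-b_l)\big)\Big).
\]
If $T=\prod_l[a_l,b_l)\in\Tc$ and $x\notin S_\eta$, then $\chi(x,a,b)=\1_T(x)$. Also $\chi(x,0,0)=0$. Note that $a$ and $b$ are inputs of $\chi$, so they may be computed by earlier layers. The second network is the gate
\[
\sigma(t-\Lambda(1-h))-\sigma(-t-\Lambda(1-h)).
\]
It equals $ht$ for $h\in\{0,1\}$ and $|t|\le\Lambda$. We take $\Lambda$ large enough for all uses below.

Apply Lemma~\ref{Lem::Tree} to $\Tc$ with $\mu\equiv1$ and $\lambda=M$. We obtain $\lesssim MK$ clusters, each with at most $M+1$ members. Let $\Omega_i$ be the union of the sets $R_T$ over the $i$-th cluster. It is the top of that cluster with the tops of the $e_i\le2^d(M+1)$ clusters directly below it removed. So $\1_{\Omega_i}$ is a linear combination of $1+e_i$ indicators of boxes. Moreover $\sum_i(1+e_i)\lesssim MK$. Collect the clusters into batches, closing a batch as soon as its sum of the numbers $1+e_i$ reaches $M$. There are $\lesssim K$ batches, and in each of them this sum is $\lesssim M$.

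List the members of the $i$-th cluster as $T_{ij}$, with lower and upper corners $a_{ij}$ and $b_{ij}$. Put $B_{ij}=B_{T_{ij}}$ if $T_{ij}$ is the top. Otherwise let $B_{ij}$ be $B_{T_{ij}}$ minus the map attached to the parent of $T_{ij}$ in $\Tc$. Pad the list to length $M+1$ with $a_{ij}=b_{ij}=0$ and $B_{ij}=0$. By telescoping,
\begin{equation}\label{Eqn::Telescope}
\sum_j\chi(x,a_{ij},b_{ij})B_{ij}(y)=B_T(y)\qquad\text{if }x\in R_T\setminus S_\eta\text{ and }T\text{ is in the }i\text{-th cluster}.
\end{equation}

Fix a batch, let $i$ run over its clusters, and let $x\in\Omega\setminus S_\eta$. The following steps have bounded depth and width $\lesssim M$.
\begin{enumerate}[1.]
\item Compute the numbers $h_i=\1_{\Omega_i}(x)$, using $\lesssim M$ copies of $\chi$.
\item Compute the vectors $h_iy$, using $\lesssim M$ gates.
\item For $j=1,\dots,M+1$ form
\[
a_j=\sum_ih_ia_{ij},\qquad b_j=\sum_ih_ib_{ij},\qquad t_j=\sum_ih_iB_{ij}(y).
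\]
These are linear functions of the $h_i$ and $h_iy$, so they need only weights.
\item Compute $\sum_j\chi(x,a_j,b_j)\,t_j$, using $M+1$ copies of $\chi$ and $M+1$ gates.
\end{enumerate}
At most one $h_i$ equals $1$. By \eqref{Eqn::Telescope}, the result is $B_T(y)$ if $x\in R_T$ with $T$ in a cluster of this batch, and it is $0$ otherwise. Run the batches one after another, carrying $x$, $y$ and the sum of the results.
\end{proof}

Products are handled by a known construction.

\begin{lem}[{\cite{LSYZ}}]\label{Lem::Product}
For all integers $M\ge2$ and $K\ge1$ there is a network $\pi$ of width at most $10M$ and depth $K$ with $|\pi(u,v)-uv|\le6M^{-K}$ on $[0,1]^2$.
\end{lem}

\begin{prop}\label{Prop::Upper}
Let $X$ be as in Proposition~\ref{Prop::Piecewise}, let $\|f\|_X\le1$, and let $M\ge2$ and $K\ge1$ be integers. There is a network $\Phi$ of width $\lesssim M$ and depth $\lesssim K$ with $\|f-\Phi\|_p\lesssim(M^2K)^{-\gamma}$.
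\end{prop}
\begin{proof}
Put $n=M^2K$, and take $\Tc$, $P_T$ and $g$ from Proposition~\ref{Prop::Piecewise}. Let $z=z_T(x)$ be the coordinatewise increasing affine map of $T$ onto $\Omega$, and write $P_T(x)=\sum_{|\alpha|\le s}v_{T\alpha}z^\alpha$. By \eqref{Eqn::Piecewise}, $|v_{T\alpha}|\lesssim|T|^{-1/p}$.

Fix an integer $\kappa\ge\gamma+1/p$ depending only on the parameters, and let $\eta>0$. For $x\in R_T\setminus S_\eta$ we proceed in three stages, carrying $x$ along.
\begin{itemize}
\item By Lemma~\ref{Lem::Lookup} with $y=x$, applied to each coordinate, we compute $z=z_T(x)$ exactly.
\item We apply Lemma~\ref{Lem::Product} a bounded number of times with depth $3\kappa K$, truncating to $[0,1]$ after each product. This gives $y_\alpha\in[0,1]$ with $|y_\alpha-z^\alpha|\lesssim M^{-3\kappa K}\le n^{-\kappa}$ for all $|\alpha|\le s$.
\item By Lemma~\ref{Lem::Lookup} again, we compute $\sum_\alpha v_{T\alpha}y_\alpha$.
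\end{itemize}
Finally we truncate the output to $[-\|g\|_\infty,\|g\|_\infty]$. The resulting network $\Phi_\eta$ has width $\lesssim M$ and depth $\lesssim K$, independently of $\eta$. On $R_T\setminus S_\eta$ it satisfies $|\Phi_\eta-g|\lesssim n^{-\kappa}|T|^{-1/p}$. Since $\#\Tc\lesssim n$,
\begin{equation}\label{Eqn::OffStrips}
\|f-\Phi_\eta\|_{L^p(\Omega\setminus S_\eta)}\lesssim n^{-\gamma}+n^{1/p-\kappa}\lesssim n^{-\gamma}.
\end{equation}

If $p<\infty$, then $|f-\Phi_\eta|\le|f|+\|g\|_\infty$ on $S_\eta$, and $|S_\eta|\to0$ as $\eta\to0$. So we may take $\Phi=\Phi_\eta$ with $\eta$ small.

Let $p=\infty$. The spaces $B^{d/q}_{qr}$ with $r\le1$ (see \cite{ST}) and $W^{d,1}$ consist of functions continuous on $[0,1]^d$. Hence \eqref{Eqn::OffStrips} holds at every point of the open set $[0,1]^d\setminus S_\eta$. For small $h>0$ put
\[
x^{(i)}=(1-2dh)x+ih(1,\dots,1)\in[0,1]^d,\qquad i=0,\dots,2d.
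\]
Choose $h$ so small that $|f(x^{(i)})-f(x)|\le n^{-\gamma}$ for all $x$ and $i$, and that distinct points of $\mathcal E$ are more than $(2d+1)h$ apart. Let $\eta=h/3$. For each $l$, at most one of the numbers $x^{(i)}_l$ is within $\eta$ of $\mathcal E$. So at most $d$ of the $2d+1$ points $x^{(i)}$ lie in $S_\eta$. The median $\Phi(x)$ of the values $\Phi_\eta(x^{(i)})$ is therefore within $Cn^{-\gamma}$ of $f(x)$. A median is a finite combination of maxima and minima, so $\Phi$ is a network of the required size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Besov}]
(i): Let $C_1$ be an integer bounding the constants for the width and the depth in Proposition~\ref{Prop::Upper}. For $N,L\ge2C_1$, apply that proposition with $M=\lfloor N/C_1\rfloor$ and $K=\lfloor L/C_1\rfloor$. This gives the upper bound. The lower bound follows from Proposition~\ref{Prop::Lower} and Lemma~\ref{Lem::Density}.

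(ii): If $p<\infty$ and $r\ge p$, then $\gamma\le0$, and the same lower bound applies. If $p=\infty$ and $r>1$, choose $Q_i\in\Dc_{2i}$ with $Q_{i+1}\subset\{\psi_{Q_i}=1\}$. By Lemma~\ref{Lem::Bumps}~(ii), the essentially unbounded function $\sum_{i\ge1}i^{-1}\psi_{Q_i}$ belongs to $B^s_{qr}$. Networks are bounded on $\Omega$, so the error is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Sobolev}]
For $W^{s,q}$ the proof is that of Theorem~\ref{Thm::Besov}~(i), with $\gamma=s/d$. The lower bound for $BV$ follows from $W^{1,1}\subset BV$. By reflection and mollification, each $f\in BV$ is a limit in $L^{d/(d-1)}$ of functions whose $W^{1,1}$ norms are $\lesssim\|f\|_{BV}$. This gives the upper bound.
\end{proof}

\section{On Other Parametric Families and Individual Functions}\label{Section::Other}

The constant $C_\Gc$ plays no role in Proposition~\ref{Prop::Lower}. Consequently the complexity of a parametrization is irrelevant, and only the number of parameters counts.

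\begin{thm}\label{Thm::Definable}
Let $X$ be as in Theorem~\ref{Thm::Besov}~(i) or Theorem~\ref{Thm::Sobolev}.
\begin{enumerate}[(i)]
\item Let $G:\R^W\times\Omega\to\R$ be definable in an o-minimal expansion of the real field, and let $\Gc=\{G(\theta,\cdot):\theta\in\R^W\}$. Then $E(X,\Gc)_p\gtrsim W^{-\gamma}$, with a constant independent of $G$.
\item For each $W\ge1$ let $\Gc_W$ be a class of density at most $W$, and put $\rho=\min(1,q,r)$. There is a single $f\in X$ such that
\[
\inf_{g\in\Gc_W}\|f-g\|_p\ge W^{-\gamma}\big(\log(2+W)\big)^{-2/\rho}\qquad\text{for all }W\ge1.
\]
\end{enumerate}
\end{thm}
\begin{proof}
(i): In an o-minimal structure, a definable family of sets with $W$ parameters has $O(m^W)$ different traces on any set of $m$ points; see \cite{JL,ADHMS}. Applied to the sets $\{(x,t):G(\theta,x)>t\}$, this shows that $\Gc$ has density at most $W$. Now use Proposition~\ref{Prop::Lower}.

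(ii): Choose disjoint cubes $Q_1,Q_2,\ldots\in\Dc$, and put $\alpha_i=i^{-2/\rho}$. The class $\alpha_i^{-1}\bigcup_{W\le2^i}\Gc_W$ has density at most $2^i$. Let $f_i$ be the function given by Proposition~\ref{Prop::Lower} for this class and the cube $Q_i$. The quasi-norm of $X$ is equivalent to a $\rho$-norm and $\sum_i\alpha_i^\rho<\infty$, so $f=\sum_i\alpha_if_i\in X$. Given $W$, let $i\ge1$ be minimal with $W\le2^i$. For $g\in\Gc_W$,
\[
\|f-g\|_p\ge\alpha_i\|f_i-g/\alpha_i\|_{L^p(Q_i)}\gtrsim\alpha_i2^{-i\gamma}.
\]
A constant multiple of $f$ has the required property.
\end{proof}

\begin{rmk}
Part (i) covers networks of any architecture with sigmoid, tanh, softplus, GELU or softmax units, since these functions are definable in the Pfaffian closure of the real field \cite{Sp}. It also covers rational functions, sums of Gaussians, and piecewise polynomials on free triangulations. Finite unions of classes of density at most $W$ again have density at most $W$. Hence the optimal rate for ReLU networks with at most $W$ non-zero weights and arbitrary architecture is exactly $W^{-\gamma}$. Part (ii) shows that superconvergence fails even for individual functions.
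\end{rmk}

\section{Further Remarks}\label{Section::Further}

For $1\le q<p<\infty$ and $r\le p$, Theorem~\ref{Thm::Besov} says that networks approximate the unit ball uniformly if and only if $B^s_{qr}\hookrightarrow L^p$ is finitely strictly singular. Indeed, for $r<p$ the embedding factors through $B^{s_1}_{q_1p}$, where $q<q_1<p$ and $s_1=\frac d{q_1}-\frac dp$ (see \cite{ST}), and the first factor is finitely strictly singular by \cite[Theorem~1.1]{CLY}. For $r=p$, bumps on disjoint cubes of different levels span $\ell^p$ in both spaces.

Our networks have no bound on their weights, and this cannot be avoided. Networks of a fixed size with bounded weights are uniformly bounded and equicontinuous, so they stay away from $\psi_Q$ when $Q$ is small.

Two questions are not answered here. The first concerns depths below the constant $C$ of the theorems, in particular networks with one hidden layer. Proposition~\ref{Prop::Lower} still applies to them, but we do not know when it is sharp. The second concerns the transition between \eqref{Eqn::Super} and our rate. Inserting a factor $(1+j)^b$, $b>0$, into the definition of $B^s_{qr}$ makes the embedding compact. It would be interesting to know how the exponent of $L$ then depends on $b$.

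\end{document}
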